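\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}
\begin{center}
{\bf SOLDERING AND LOCAL CANONICAL TRANSFORMATIONS\\ FOR ANY INTEGER SPIN}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 1cm
\noindent Abstract:\\
For every integer spin in three dimensions, we solder two self-dual models of opposite helicities and arbitrary masses into a ghost-free Lagrangian without auxiliary fields. A local canonical transformation splits its Hamiltonian exactly into those of the two constituents. We also prove a converse. Among all local relativistic quadratic Lagrangians for one symmetric traceless tensor, of any order in derivatives, the soldered ones are the only ghost-free ones with more than one degree of freedom.

\newpage
Soldering \cite{stone,abw} joins two Lagrangians of opposite chirality, or opposite helicity, into one Lagrangian for the difference of their fields. Banerjee and Ghosh \cite{bg} pointed out that a canonical transformation (CT) can undo this operation, by separating the soldered Hamiltonian into the Hamiltonians of the constituents. They showed this for oscillators and for gauged chiral bosons. For the spin one self-dual models \cite{tpn} in $2+1$ dimensions their separation held only at long wavelengths. They also remarked, without proof, that such a separation depends on the presence of the two opposite symmetries.

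Later work has proceeded one spin at a time. Banerjee and Kumar \cite{bk} diagonalised the full spin one Hamiltonian by a CT which is nonlocal in space. Dalmazi and Mendon\c{c}a \cite{dm} soldered spin two models into linearised new massive gravity, and resolved its field into helicity eigenstates. Spin three was soldered in \cite{d3}. A self-dual model of order $2s$ in derivatives is known for every spin $s$ \cite{b4,kp}. Self-dual models of order $2s-1$ and ghost-free doublets of order $2s$, without auxiliary fields, were obtained up to $s=4$ by Dalmazi and dos Santos \cite{dd}, who suggested that they exist for all integer spins. In this paper we construct them for all integer spins. We show that the doublet is the soldering of either kind of self-dual pair, and give the exact local CT that separates it. We then classify all ghost-free Lagrangians for the same field. This turns the remark of \cite{bg} into a theorem for that class.

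Consider first the general scheme. Let ${\cal L}=\frac12h\cdot Kh$, where $K$ is a symmetric differential operator with constant coefficients. Lagrangians are identified up to total derivatives. Fields are smooth, and they and their derivatives decrease rapidly at spatial infinity, uniformly on finite time intervals. Since higher time derivatives will occur, we describe the phase space by solutions \cite{lw}. Two solutions have the symplectic product
\begin{equation}
\Omega_K(h,h')=\int d^3x\;h'\cdot K(\theta h),
\label{om}
\end{equation}
where $\theta(t)$ is smooth, equal to $0$ in the far past and to $1$ in the far future. This is the flux of the conserved current in Green's identity, so it is antisymmetric and independent of $\theta$. For an oscillator it equals $qp'-pq'$. The phase space is the space of solutions modulo the null directions of $\Omega_K$. A Poincar\'e transformation $\delta$ has the generator $\frac12\Omega_K(\delta h,h)$, and in particular $H=\frac12\Omega_K(\dot h,h)$. If $U$ and $U^{-1}$ are differential operators, then
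\begin{equation}
\Omega_{U^\dagger KU}(h,h')=\Omega_K(Uh,Uh').
\label{inv}
\end{equation}
Indeed $U(\theta h)-\theta Uh$ vanishes outside a finite time interval, so its contribution is removed by an integration by parts and the field equation.

Let $E$ and $D$ be two commuting symmetric operators, let $m_\pm>0$, and put $M=m_++m_-$. We solder the pair
\begin{equation}
{\cal L}_+(f)=\tfrac12f\cdot E(D-m_+)f,\qquad
{\cal L}_-(g)=\tfrac12g\cdot E(-D-m_-)g .
\label{pair}
\end{equation}
With the current $J=(D-m_+)f-(D+m_-)g$ and a soldering field $W$, the Lagrangian
$$
{\cal L}_+(f)+{\cal L}_-(g)+W\cdot EJ-\tfrac M2W\cdot EW
$$
is invariant under $\delta f=\delta g=-\delta W=\alpha(x)$. The equation for $W$ gives $W=J/M$, up to a solution of $EW=0$ which drops out. What remains depends only on $A=f-g$. Evaluating it at $g=0$, we find
\begin{equation}
{\cal L}(A)={\cal L}_++{\cal L}_-+\frac1{2M}J\cdot EJ
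=\frac1{2M}A\cdot E(D-m_+)(D+m_-)A .
\label{sold}
\end{equation}

A second pair, with one more power of $D$, is
\begin{equation}
\tilde{\cal L}_\pm(h)=\frac1{2m_\pm}h\cdot ED(D\mp m_\pm)h .
\label{pair2}
\end{equation}
Its current is $\tilde J=(D/m_+-1)f+(D/m_-+1)g$. Adding $W\cdot E\tilde J+\frac M{2m_+m_-}W\cdot EW$ to $\tilde{\cal L}_+(f)+\tilde{\cal L}_-(g)$ gives invariance under $\delta f=\delta g=\alpha$, $\delta W=-D\alpha$. After $W$ is eliminated, the operator acting on $A$ is
$$
E\Big(\frac D{m_+}-1\Big)\Big[D-\frac{m_-}M(D-m_+)\Big]=\frac1ME(D-m_+)(D+m_-).
$$
The two pairs therefore solder into the same Lagrangian.

Now set $X=-J/M$. The change of variables $(f,g)\to(A,X)$ has the local inverse
\begin{equation}
f=X+\frac1M(D+m_-)A,\qquad g=X+\frac1M(D-m_+)A,
\label{red}
\end{equation}
and (\ref{sold}) becomes the off-shell identity
\begin{equation}
{\cal L}_+(f)+{\cal L}_-(g)={\cal L}(A)-\tfrac M2X\cdot EX .
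\label{split}
\end{equation}
This extends the argument given for spin one in \cite{bk}; see \cite{dm} for spin two. It shows what has to be done for higher spin. We need an $E$ that carries no degrees of freedom of its own, and that leaves exactly one mode of positive energy in each of the Lagrangians (\ref{pair}).

Spin one shows the Hamiltonian meaning of (\ref{red}) most simply. We use the metric $(-,+,+)$, with $\epsilon^{012}=-1$ and $\epsilon_{12}=1$. Take $E=1$ and $(Dh)^\mu=\epsilon^{\mu\nu\lambda}\partial_\nu h_\lambda$. Then (\ref{pair}) are the self-dual models. After the time components are eliminated, their Hamiltonians and brackets are
$$
{\cal H}_\pm(h)=\frac{m_\pm}2h_i^2+\frac1{2m_\pm}(\epsilon_{ij}\partial_ih_j)^2,
$$
$$
\{f_i(x),f_j(y)\}=-\{g_i(x),g_j(y)\}=-\epsilon_{ij}\delta(x-y).
$$
The soldered theory is the Maxwell--Chern--Simons--Proca model. Put $\Delta=m_--m_+$ and $B=\epsilon_{ij}\partial_iA_j$. The momentum is $\pi_j=(\dot A_j-\partial_jA_0+\frac\Delta2\epsilon_{ij}A_i)/M$, and elimination of $A_0$ gives
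$$
{\cal H}=\frac1{2M}\Big[\Big(M\pi_j-\frac\Delta2\epsilon_{ij}A_i\Big)^2+B^2+m_+m_-A_i^2
+\frac{(M\partial_i\pi_i-\frac\Delta2B)^2}{m_+m_-}\Big].
$$
At $X=0$ the spatial components of (\ref{red}) read
$$
f_i=\epsilon_{ij}\pi_j+\tfrac12A_i,\qquad g_i=\epsilon_{ij}\pi_j-\tfrac12A_i .
$$
These variables have the brackets above, and $\{f_i,g_j\}=0$. Their curls are $\pm\frac12B-\partial_i\pi_i$. Using $\Delta^2+4m_+m_-=M^2$ one obtains ${\cal H}={\cal H}_+(f)+{\cal H}_-(g)$, with every gradient term retained. Neither an approximation nor an inverse Laplacian is needed.

We now turn to arbitrary spin. Let $h$ be a real symmetric traceless tensor of rank $s\ge1$, with $2s+1$ components, and let the dot denote contraction of all indices. Define
\begin{equation}
(Fh)_{\mu_1\ldots\mu_s}=\sum_{a=1}^s\epsilon_{\mu_a}{}^{\nu\lambda}\partial_\nu
h_{\mu_1\ldots\mu_{a-1}\lambda\mu_{a+1}\ldots\mu_s}.
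\label{F}
\end{equation}
This is the derivative contracted with the Lorentz generators. It preserves the space of such tensors and is a symmetric operator. Its use in factorising Cotton tensors and spin projectors is familiar from \cite{kp,hp}. We need three algebraic facts. On a wave $e^{ip\cdot x}$ we write $\Box=-p^2=\mu^2$.

First, for $p=(\mu,0,0)$ with $\mu>0$, the operator $F$ is $\mu$ times the generator of rotations. Its eigenvectors $e_n$ have helicity $n=-s,\ldots,s$, are mutually orthogonal, and may be normalised so that
\begin{equation}
Fe_n=n\mu\,e_n,\qquad \bar e_n\cdot e_n=(-1)^{s-n}.
\label{eig}
\end{equation}
To see the sign, expand $e_n$ in symmetrised products of the two circular polarisations and the timelike unit vector. These products are orthogonal, and in each of them the number of timelike factors has the parity of $s-n$. By covariance $F$ has the eigenvalues $n\mu$ at every complex $p$ with $\mu\ne0$.

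Second, at a complex null momentum $p\neq0$, $F$ is a nonzero nilpotent element of $sl(2,\mathbb C)$ acting in an irreducible representation. It is therefore a single Jordan block of size $2s+1$. Hence for {\it every} complex $p\ne0$ the matrix $F$ is similar to multiplication by $x$ on the polynomials modulo $\prod_n(x-n\mu)$. Let $I=-I$ be a set of $r\ge1$ helicities, and define
\begin{equation}
E_I=\prod_{n\notin I}(F-n\sqrt\Box),\qquad R_I=\prod_{n\in I}(F-n\sqrt\Box).
\label{ER}
\end{equation}
The square roots cancel between $n$ and $-n$, so these are local operators. The description by polynomials gives $E_IR_I=0$ and, for every complex $p\ne0$,
\begin{equation}
{\rm rank}\,E_I=r,\qquad \ker E_I={\rm im}\,R_I,\qquad \ker R_I={\rm im}\,E_I .
\label{exact}
\end{equation}

Third, every real differential operator on $h$ that commutes with translations and proper orthochronous Lorentz transformations is a real polynomial in $F$ and $\Box$. The matrices acting on $h$ contain each spin $l=0,\ldots,2s$ once. A polynomial in $p$ is uniquely a sum of powers of $p^2$ times harmonic polynomials, and those of degree $l$ carry spin $l$. The covariant operators are thus generated, over polynomials in $\Box$, by one operator $Y_l$ of each order $l\le2s$. Write $F^l$ as $y_lY_l$ plus multiples of $\Box$ times lower $Y$'s. Then $y_l\ne0$, because $F^l\ne0$ at null momenta. Induction on $l$ expresses each $Y_l$ through $F$ and $\Box$, and taking real parts gives real coefficients.

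The point of (\ref{exact}) is that the rank does not drop on the light cone. As a result $E_I$ carries no degrees of freedom, not even massless ones:
\begin{equation}
E_Iu=E_Iu'=0\quad\Longrightarrow\quad\Omega_{E_I}(u,u')=0 .
\label{top}
\end{equation}
To prove this, Fourier transform in space and fix $\vec p\ne0$. Then $E_I$ and $R_I$ are polynomial matrices in $\omega=i\partial_t$, of constant rank for all complex $\omega$. The Smith normal form of $E_I$ is therefore $E_I=U_1\,{\rm diag}(1_r,0)\,U_2$, where $U_1$ and $U_2$ have polynomial inverses. The first $r$ rows of $U_2R_I$ vanish. The remaining rows have full rank for all $\omega$, so they have a polynomial right inverse. It follows that every solution of $E_I\hat u=0$ is a gauge transformation, $\hat u=R_I\xi$, with $\xi$ a smooth function of $t$. Consequently
$$
E_I(\theta\hat u)=E_I\big[\theta R_I\xi-R_I(\theta\xi)\big].
$$
The square bracket vanishes outside a finite time interval. In (\ref{om}) we may then move $E_I$ onto $\hat u'$, and the time integral is zero. This holds for each $\vec p\ne0$, which proves (\ref{top}).

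More generally, let $K=NE_I$, with $N$ a polynomial in $F$ and $\Box$. If $E_Iu=0$ and $Kh=0$, then $\Omega_K(u,h)=\Omega_{E_I}(u,Nh)=0$. So the fields annihilated by $E_I$ are null directions of $\Omega_K$.

Choose an integer $\ell$ with $1\le\ell\le s$; the main case is $\ell=s$. The operators to be used in (\ref{pair})--(\ref{pair2}) are
\begin{equation}
D=\frac F\ell,\qquad
E=\prod_{\substack{l=1\\ l\ne\ell}}^s\frac{F^2-l^2\Box}{|\ell^2-l^2|}.
\label{E}
\end{equation}
Here $E$ has order $2s-2$ and is a positive multiple of $E_{\{0,\pm\ell\}}$, while $ED$ is a positive multiple of $E_{\{\pm\ell\}}$. They obey
\begin{equation}
ED(D^2-\Box)=0,\qquad Ee_{\pm\ell}=(-1)^{s-\ell}\mu^{2s-2}e_{\pm\ell}.
\label{CH}
\end{equation}
The Lagrangians (\ref{pair}) have order $2s-1$, and (\ref{sold}) and (\ref{pair2}) have order $2s$. All three are gauge invariant under $\delta h=D(D^2-\Box)\xi$.

For $\ell=s$, the operator $ED$ is proportional to the linearised Cotton operator, and (\ref{pair2}) is the model of \cite{b4,kp}. Dalmazi and dos Santos \cite{dd} proposed to look for a tensor without particle content whose curl is the Cotton tensor. Equations (\ref{top}) and (\ref{E}) supply one, $Eh$, for every $s$. It is built from the traceless field, whereas the examples of \cite{dd} keep the traces. For $s=\ell=2$, $E$ is the linearised Einstein operator of unimodular gravity, and we recover the unimodular models discussed there.

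Let us find the phase spaces of the constituents, writing $m$ for $m_\pm$. If $h$ solves the equation of ${\cal L}_\pm$, then $T=Eh$ obeys $DT=\pm mT$. The first identity in (\ref{CH}) gives $\Box T=m^2T$. Hence $F^2T=\ell^2m^2T$, and so $ET=\lambda T$ with $\lambda=(-1)^{s-\ell}m^{2s-2}$. The difference $h-T/\lambda$ is annihilated by $E$ and is a null direction. Every solution is therefore equivalent to one with
\begin{equation}
Dh=\pm mh,\qquad\Box h=m^2h,
\label{rep}
\end{equation}
and every field obeying (\ref{rep}) is a solution. For $\tilde{\cal L}_\pm$ the same steps, with $T=EDh$ and $h-T/(\pm m\lambda)\in\ker ED$, lead again to (\ref{rep}).

The general solution of (\ref{rep}) is
$$
h=\int d\Gamma\,\big(a(\vec p)\,u(\vec p)\,e^{ip\cdot x}+{\rm c.c.}\big),\qquad
d\Gamma=\frac{d^2p}{(2\pi)^22\omega},
$$
where $\omega=\sqrt{\vec p^{\,2}+m^2}$ and $u$ is the boost of $e_{\pm\ell}$. Let $k(\mu)$ be the eigenvalue of the kinetic operator $K$ on $e_{\pm\ell}$. For both types of model $k'(m)=\lambda$. In $K(\theta ue^{-i\omega t})$ only the term with one derivative on $\theta$ survives the time integration against $\bar ue^{i\omega t}$. It gives
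$$
i\,\bar u\cdot(\partial_\omega K)u=i\,\frac\omega m\,k'(m)\,\bar u\cdot u=i\,\omega\,m^{2s-3}.
$$
Products of two positive frequency waves do not contribute to (\ref{om}), by invariance under time translations. Thus, for both ${\cal L}_\pm$ and $\tilde{\cal L}_\pm$,
\begin{equation}
\Omega_\pm=\frac{m_\pm^{2s-3}}2\int d\Gamma\;i(\bar a'a-\bar aa'),\qquad
H_\pm=\frac{m_\pm^{2s-3}}2\int d\Gamma\;\omega|a|^2 .
\label{H}
\end{equation}
The form is nondegenerate, so there are no further null directions. Each model describes exactly one particle, of mass $m_\pm$, helicity $\pm\ell$ and positive energy. The local map $h\to\pm Dh/m_\pm$ takes solutions of $\tilde{\cal L}_\pm$ to solutions of ${\cal L}_\pm$. It takes $\ker ED$ into $\ker E$ and is the identity on (\ref{rep}), so it is a CT between the two types.

Now apply (\ref{inv}) to the identity (\ref{split}). On solutions $EX=0$, and the symplectic form of $X$ vanishes by (\ref{top}). Hence the symplectic form $\Omega$ of the soldered theory obeys
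$$
\Omega(A,A')=\Omega_+(f,f')+\Omega_-(g,g').
$$
Every pair of solutions $(f,g)$ arises from a solution $A$ and a null direction $X$. Also, $EA=0$ holds exactly when $Ef=Eg=0$. The maps (\ref{red}) commute with Poincar\'e transformations, so the generators $\frac12\Omega(\delta A,A)$ split in the same way as $\Omega$. We have proved the first of our two results.

\medskip
{\it For all integers $1\le\ell\le s$ and all $m_\pm>0$, with $E$ and $D$ given by (\ref{E}), both self-dual pairs (\ref{pair}) and (\ref{pair2}) solder into the doublet (\ref{sold}). The local map
\begin{equation}
f=\frac{(D+m_-)A}{m_++m_-},\qquad g=\frac{(D-m_+)A}{m_++m_-}
\label{ct}
\end{equation}
is a CT from the phase space of the doublet onto the product of the phase spaces of the two constituents. Its inverse is also local: $A=f-g$ for the pair (\ref{pair}), and $A=Df/m_++Dg/m_-$ for the pair (\ref{pair2}). Under this CT, $H=H_++H_-\ge0$, and all other Poincar\'e generators split likewise. The doublet contains precisely two particles, with masses $m_\pm$ and helicities $\pm\ell$.}
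\medskip

We come to the converse. Let $\frac12h\cdot Kh$ be any nonzero local Poincar\'e invariant quadratic Lagrangian for our field. No assumption is made about its order, its parity or its gauge symmetries. By the third fact above, $K=P(F,\Box)$. The operator is determined by its eigenvalues
$$
k_n(\mu)=P(n\mu,\mu^2),\qquad k_{-n}(\mu)=k_n(-\mu).
$$
Let $I$ be the set of $n$ with $k_n\not\equiv0$, and let $r$ be its size. Divide $P$ by the monic polynomial $E_I$ in the variable $F$. The remainder has degree less than $2s+1-r$ and vanishes at the $2s+1-r$ points $n\mu$, $n\notin I$, so it is zero. Thus $K=E_IN(F,\Box)$, with $N$ a real polynomial, and for $n\in I$
\begin{equation}
k_n=c_n\,\mu^{2s+1-r}\nu_n(\mu),\qquad c_n=\prod_{l\notin I}(n-l),\qquad\nu_n=N(n\mu,\mu^2).
\label{kn}
\end{equation}

The theory is invariant under $\delta h=R_I\xi$, so a source must obey $R_I\sigma=0$. By (\ref{exact}) it has the form $\sigma=E_I\tau$ at each $p\ne0$. The exchange amplitude is then
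$$
\bar\sigma\cdot K^{-1}\sigma=\bar\tau\cdot G\tau,\qquad G=E_IN^{-1},\qquad
N^{-1}=\sum_{a=0}^{r-1}g_a(\Box)F^a,
$$
where $N^{-1}$ is the inverse of $N$ modulo $R_I$ and the $g_a$ are rational functions. The matrices $E_IF^a$, $a<r$, are linearly independent at each $p\ne0$, so the poles of $G$ are those of the $g_a$. We use the standard criterion of unitarity. The theory is {\it ghost-free} if all poles in $\mu^2$ are simple, lie at real values $m^2\ge0$, and have residues that are positive semidefinite on the real mass shell. The sign is that of $K=\Box-m^2$. The number of degrees of freedom is the sum of the ranks of the residues.

Away from $\mu=0$ the poles are the zeros of the $k_n$, $n\in I$. By (\ref{eig}) the criterion there says that these zeros are real and that
\begin{equation}
(-1)^{s-n}k_n'(m)>0\quad\hbox{at every positive zero $m$ of $k_n$.}
\label{pos}
\end{equation}
This is the same sign that made (\ref{H}) positive. Our second result is the following.

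\medskip
{\it Up to a positive factor, the ghost-free operators $K$ with at least one degree of freedom are exactly
\begin{equation}
\begin{array}{lll}
{\rm(a)}&E(\pm D-m),&m>0,\\
{\rm(b)}&ED(D\mp m),&m\ge0,\\
{\rm(c)}&E(D-m_+)(D+m_-),\qquad&m_\pm>0,\\
{\rm(d)}&E(D^2-\Box+m^2),&m>0,\\
{\rm(e)}&E_{\{0\}}(\Box-m^2),&m\ge0,
\end{array}
\label{list}
\end{equation}
where $E$ and $D$ are given by (\ref{E}) for some $1\le\ell\le s$. The soldered doublet (c) has two degrees of freedom, and every other entry has one.}
\medskip

For $m>0$, (a) and (b) are the self-dual models, while (d) and (e) describe a scalar. We start the proof from a general observation. The derivative of a polynomial has opposite signs at consecutive simple zeros. By (\ref{pos}), each $\nu_n$ therefore has at most one positive zero. Its negative zeros correspond to the positive zeros of $\nu_{-n}$, so it has at most one of those too. All these zeros are simple. There are now two cases, according to whether $N(0,0)$ vanishes.

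Suppose first that $N(0,0)=c\ne0$. Then $N$ is invertible modulo $R_I$ at $\Box=0$, and there is no massless pole. Expand $N=c(1+\alpha F+\beta F^2+\gamma\Box+\cdots)$, where the omitted terms have three or more derivatives. Each $\nu_n$ has only real zeros, and at most two, so
\begin{equation}
\nu_n=c\,(1+\alpha n\mu+b_n\mu^2),\qquad b_n=\beta n^2+\gamma\le0\qquad(n\in I).
\label{quad}
\end{equation}
The inequality holds because two zeros must have opposite signs.

Call $n\in I$ {\it active} if $\nu_n$ has a positive zero. This happens if $b_n<0$, or if $b_n=0$ and $\alpha n<0$. At that zero $\nu_n'$ has the sign of $-c$. Let $w(n)$ be the number of elements of $I$ greater than $n$. The product $c_n$ in (\ref{kn}) has $s-n-w(n)$ negative factors. Condition (\ref{pos}) therefore becomes
\begin{equation}
c\,(-1)^{w(n)}<0\quad\hbox{for every active $n$.}
\label{alt}
\end{equation}
All active helicities have the same parity of $w$. In particular, {\it two neighbours in $I$ cannot both be active}.

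Let all the $b_n$ vanish. If there is a pole, then $\alpha\ne0$, and the active helicities are all the elements of $I$ of one sign. They are consecutive in $I$, so there is only one. Hence $I=\{0,\pm\ell\}$ or $I=\{\pm\ell\}$, and $K=cE_I(1+\alpha F)$. These are (a) and (b) with $m>0$.

Let instead some $b_n$ be negative. Then $n$ and $-n$ are both active. Since $w(n)+w(-n)=r-1$, equation (\ref{alt}) forces $r$ to be odd, so $0\in I$. Now $b_n$ is affine in $n^2$, and on $I$ it is nonpositive and not identically zero. It can vanish for at most one value of $|n|$ in $I$, and that value must be the smallest or the largest. If $I$ had three or more nonnegative elements, two neighbours would have $b_n<0$ and both would be active. So $I=\{0\}$ or $I=\{0,\pm\ell\}$. The first possibility is (e) with $m>0$.

In the second, $0$ and $\ell$ are neighbours, so exactly one of $b_0$ and $b_\ell$ is negative. If $b_\ell<0=b_0$, then $\nu_0=c$, and $\nu_\ell$ has two zeros, which we call $m_+$ and $-m_-$. This is (c). If $b_0<0=b_\ell$, then $\alpha=0$, since otherwise one of $\pm\ell$ would be active next to $0$. This is (d). In each case (\ref{alt}) fixes the overall sign to be that in (\ref{list}). Conversely, all these operators have $N(0,0)\ne0$, and their zeros are real and obey (\ref{pos}).

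Suppose finally that $N(0,0)=0$. The $g_a$ cannot all be regular at $\Box=0$, for then $NN^{-1}=1$ modulo $R_I$ would read $0=1$ at $F=\Box=0$. The pole must be simple, so
$$
N^{-1}=\frac{\rho(F)}\Box+\hbox{regular terms},\qquad\rho\ne0,\quad\deg\rho<r .
$$
At a real null momentum the residue of $G$ is $Q=F^{2s+1-r}\rho(F)$. Write it as $Q=F^tv(F)$, with $v(0)\ne0$ and $t\le2s$. The matrix $F$ is hermitian for the product $\bar\tau\cdot\tau'$, and $F^{2s+1}=0$. If $t<2s$, every vector $\tau=F^{2s-t}\tau_0$ has
$$
\bar\tau\cdot Q\tau=\bar\tau_0\cdot F^{4s-t}v(F)\tau_0=0 .
$$
Semidefiniteness would then give $Q\tau=0$ for all $\tau_0$, that is $F^{2s}v(F)=0$, which is false. Hence $t=2s$, the residue has rank one, and $\rho=\rho_0F^{r-1}$ with $\rho_0\ne0$. Taking eigenvalues at small $\mu$,
$$
\frac1{\nu_n(\mu)}=\rho_0\,n^{r-1}\mu^{r-3}+O(1),
$$
where $n^0=1$. Since $\nu_n(0)=0$, the right side must diverge, and so $r\le2$.

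Thus either $I=\{\pm\ell\}$ and $k_{\pm\ell}$ begins with $\mu^{2s}$, or $I=\{0\}$ and $k_0$ begins with $\mu^{2s+2}$. The powers are even, so $(-1)^{s-n}k_n$ has the same sign for all $n\in I$ at small $\mu>0$. For timelike momenta near the cone, $\mu^2G$ is semidefinite with this sign, and it tends to $Q\ne0$. The residue is therefore positive exactly when this sign is positive. But then (\ref{pos}) would fail at the first positive zero of any $k_n$. So the $k_n$ have no zeros other than $\mu=0$, and are monomials. This gives $K=ED^2$ or $K=E_{\{0\}}\Box$, up to a positive factor. These are (b) and (e) with $m=0$. For them $N^{-1}$ is proportional to $F/\Box$ and $1/\Box$ respectively, so the only pole is simple and, by the sign argument just given, has a positive residue of rank one. The proof is complete.

The correspondence found in \cite{bg} therefore holds in both directions, at every integer spin. Self-dual models of opposite helicities can be soldered, and the local CT (\ref{ct}) recovers them at all wavelengths. Conversely, a ghost-free theory of one irreducible tensor that contains more than one particle contains exactly two. Their helicities are opposite, and the Lagrangian itself is the soldered one. For this field the list (\ref{list}) also shows that massive self-dual models exist only at orders $2s-1$ and $2s$, and doublets only at order $2s$. The last statement proves, within this class, the expectation of \cite{d3} that the order cannot be raised. Our analysis is confined to free bosonic fields in flat space, and the converse does not cover Lagrangians with traces or auxiliary fields. Whether a similar list exists in anti-de Sitter space, where the Cotton tensors also factorise \cite{kp}, is left open.

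\begin{thebibliography}{99}
\bibitem{stone} M. Stone, University of Illinois preprint ILL-TH-89-23 (1989).
\bibitem{abw} E. M. C. Abreu, R. Banerjee and C. Wotzasek, {\it Bosonisation and soldering of dual symmetries in two and three dimensions}, hep-th/9709105.
\bibitem{bg} R. Banerjee and S. Ghosh, {\it Canonical transformations and soldering}, hep-th/0003092.
\bibitem{tpn} P. K. Townsend, K. Pilch and P. van Nieuwenhuizen, Phys. Lett. B136 (1984) 38; S. Deser and R. Jackiw, Phys. Lett. B139 (1984) 371.
\bibitem{bk} R. Banerjee and S. Kumar, {\it Self dual models and mass generation in planar field theory}, hep-th/0007148.
\bibitem{dm} D. Dalmazi and E. L. Mendon\c{c}a, {\it Generalized soldering of $\pm2$ helicity states in $D=2+1$}, arXiv:0906.4531; {\it Duality of parity doublets of helicity $\pm2$ in $D=2+1$}, arXiv:1008.2476.
\bibitem{d3} D. Dalmazi, A. L. R. dos Santos, E. L. Mendon\c{c}a and R. Schimidt Bittencourt, {\it Soldering spin-3 opposite helicities in $D=2+1$}, arXiv:1906.02727.
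\bibitem{b4} E. A. Bergshoeff, M. Kovacevic, J. Rosseel, P. K. Townsend and Y. Yin, {\it A spin-4 analog of 3D massive gravity}, arXiv:1109.0382.
\bibitem{kp} S. M. Kuzenko and M. Ponds, {\it Topologically massive higher spin gauge theories}, arXiv:1806.06643; {\it Higher-spin Cotton tensors and massive gauge-invariant actions in AdS$_3$}, arXiv:2103.11673.
\bibitem{dd} D. Dalmazi and A. L. R. dos Santos, {\it On higher spin analogues of linearized Topologically Massive Gravity and linearized ``New Massive Gravity''}, arXiv:2107.08879.
\bibitem{lw} J. Lee and R. M. Wald, J. Math. Phys. 31 (1990) 725.
\bibitem{hp} E. I. Buchbinder, S. M. Kuzenko, J. La Fontaine and M. Ponds, {\it Spin projection operators and higher-spin Cotton tensors in three dimensions}, arXiv:1812.05331; D. Hutchings and M. Ponds, {\it Spin-$(s,j)$ projectors and gauge-invariant spin-$s$ actions in maximally symmetric backgrounds}, arXiv:2401.04523.
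\end{thebibliography}
\end{document}
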